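\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\glue}{glue}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\heart}{\heartsuit}

\title{Coordinates on the sphere of spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Bapat, Deopurkar, and Licata attach a simplicial complex to each stability condition on the 2-Calabi--Yau category of type \(A_n\).
  They prove that it is a sphere, that it changes piecewise-linearly with the stability condition, and that it carries a piecewise-linear action of the braid group.
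  We give a short proof of this theorem.
  One formula parametrises the complex by Dynnikov coordinates for every standard stability condition, generic or not, and so no wall-crossing has to be analysed.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of Bapat, Deopurkar, and Licata~\cite{BDL25}, which arranges the spherical objects of a 2-Calabi--Yau category of type \(A\) on a sphere.

Fix \(n \geq 2\).
Write \(\cC_n\) for the 2-Calabi--Yau category of type \(A_n\), and \(\Stab(\cC_n)\) for its space of Bridgeland stability conditions.
The braid group \(B_{n+1}\) acts on both through spherical twists.
Let \(S\) be the set of spherical objects modulo shift.

\begin{definition}[\cite{BDL25}]
  For \(\tau \in \Stab(\cC_n)\), the simplicial complex \(\Sigma_\tau\) has one vertex for each \(\tau\)-semistable element of \(S\).
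  A set of vertices spans a simplex if all of them occur as summands of the Harder--Narasimhan (HN) factors of a single spherical object.
\end{definition}

Let \(\widetilde\Sigma_\tau\) be the cone of non-negative real combinations of vertices that are supported on a simplex.
We identify \(\Sigma_\tau\) with the set of rays of this cone.
Spherical objects give points of \(\Sigma_\tau\) as follows; compare~\cite[Proposition~1.2]{BDL25}.

\begin{proposition}\label{prop:support}
  Every indecomposable summand of a \(\tau\)-HN factor of a spherical object \(X\) is spherical.
  Let \(\supp_\tau(X) \in \widetilde\Sigma_\tau\) be the formal sum of these summands, with multiplicity.
  The resulting map \(S \to \Sigma_\tau\) has dense image.
\end{proposition}

The result we prove is~\cite[Theorem~1.3]{BDL25}, in the following form.

\begin{theorem}\label{thm:main}
  Let \(\tau\) and \(\tau'\) be any stability conditions on \(\cC_n\).
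  \begin{enumerate}
  \item The cone \(\widetilde\Sigma_\tau\) is piecewise-linearly homeomorphic to \(\R^{2n-2}\).
    Hence \(\Sigma_\tau\) is a piecewise-linear sphere of dimension \(2n-3\).
  \item There is a unique homeomorphism \(\kappa_{\tau',\tau} \colon \Sigma_\tau \to \Sigma_{\tau'}\) with \(\kappa_{\tau',\tau} \circ \supp_\tau = \supp_{\tau'}\), and it is piecewise-linear.
    Thus each path in \(\Stab(\cC_n)\) gives a piecewise-linear homeomorphism, compatibly with concatenation.
    It depends only on the endpoints of the path, and in particular is invariant under homotopy.
  \item There is an action of \(B_{n+1}\) on \(\Sigma_\tau\) by piecewise-linear homeomorphisms for which \(\supp_\tau \colon S \to \Sigma_\tau\) is equivariant.
  \end{enumerate}
\end{theorem}

\begin{remark}\label{rem:pl}
  As in~\cite{BDL25}, piecewise-linearity refers to the cones.
  A map on a finite union of polyhedral cones is \emph{piecewise-linear} (PL) if it is linear on each member of some finite cover by polyhedral cones.
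  Such a map is continuous, has closed image, and has a PL inverse if it is bijective.
  A PL bijection becomes an isomorphism of simplicial fans after subdividing, so (1) also shows that \(\Sigma_\tau\) is a PL sphere in the classical sense.
  The hypothesis \(n \geq 2\) is necessary for (1): when \(n = 1\), the complex is a point, and (2) and (3) are trivial.
\end{remark}

\subsection{The cone of diagrams}
By work of Khovanov and Seidel~\cite{KS}, an arc in a disk with \(n+1\) marked points on a line gives a spherical object.
Severing the arc at its U-turns leaves a family of left-to-right \emph{strands}, which we call a \emph{diagram}.
Counting strands turns the diagram into a point \(D\) of a cone \(\cD \cong \R^{2n-2}\), and the multiplicity \(\mu_s(D)\) of a strand \(s\) is a PL function of \(D\).
Each strand \(s\) also gives an object \(M_s\) of the standard heart.
For a standard stability condition \(\tau\), we show that
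\[
  F_\tau(D) = \sum_s \mu_s(D) \supp_\tau(M_s)
\]
is a bijection from \(\cD\) to \(\widetilde\Sigma_\tau\).
The main step is an elementary maximum principle (Lemma~\ref{lem:order}), which shows how to reassemble a diagram from the HN factors of its strands.
Since \(\cD\) does not depend on \(\tau\), all three parts of Theorem~\ref{thm:main} then follow formally.

\subsection{Relation to earlier work}
The proof in~\cite{BDL25} classifies the semistable spherical objects and identifies \(\Sigma_\tau\) with a complex of pointed pseudo-triangulations.
It follows this complex through elementary deformations of a point configuration, using a recursive subdivision by ``faux'' pseudo-triangulations, and finally appeals to the sphericity of the cluster complex.
None of these steps is needed here, and we use no result of~\cite{BDL25}.
We also do without Thurston's sphere of projective measured foliations, with which the complex is compared in~\cite[\S4]{BDL25}.
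The density of arcs, whose proof is omitted in~\cite{BDL25}, is proved below.

Apart from basic facts about curves and stability conditions, we quote three results.
Theorems~\ref{thm:orbits} and~\ref{thm:ks} are the foundational facts about \(\cC_n\) on which~\cite{BDL25} also relies.
The third is the textbook inequality~\eqref{eq:twist} for Dehn twists.

Several of the ingredients are borrowed.
Reading stability from a curve pulled tight goes back to Thomas~\cite{Tho}, and is developed in~\cite{HKK,BDL25}; see also the chord diagrams of~\cite{AI}.
Our gluing operation is a left-to-right version of the reconstruction of a multi-curve from its support in~\cite[\S3.1]{BDL25}, and our peaks and valleys express the pointedness condition used there.
Strands are the wiggly arcs of Bapat and Pilaud~\cite{BP}, who relate U-turns to cohomology objects and construct a complete fan from collinear configurations.
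The coordinates of Lemma~\ref{lem:coordinates} are, up to normalisation, those of Dynnikov~\cite{Dyn}.
Approximating a multi-curve by high powers of Dehn twists is a standard device of Thurston's theory~\cite{FLP}.
The contribution of this paper is the direct parametrisation \(F_\tau\), together with the proof by a maximum principle that it is bijective.

\subsection{Organisation}
Section~\ref{sec:geometry} concerns diagrams and arcs, and involves no categories.
Section~\ref{sec:category} collects what we need about \(\cC_n\).
In Section~\ref{sec:hn} we describe HN filtrations in terms of diagrams and deduce the results stated above.

\section{Geometric setup}\label{sec:geometry}
We first construct the cone \(\cD\), and then show that arcs are dense among its rays.
Throughout, we work in the rectangle \(\Delta = [-1,n+1] \times [-1,1]\), with marked points \(0, 1, \dots, n\) on the horizontal axis.
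For \(1 \leq i \leq n\), let \(\ell_i\) be the vertical line across \(\Delta\) midway between \(i-1\) and \(i\).

\subsection{Strands and diagrams}
\begin{definition}[Strands]
  A \emph{strand} consists of two marked points \(p < q\), called its \emph{ends}, and a choice of ``above'' or ``below'' for each marked point between them.
  We draw it as a left-to-right path from \(p\) to \(q\) that passes each intermediate point on the chosen side.
\end{definition}

\begin{definition}[Diagrams]
  A \emph{diagram} is a tuple \(D = (d_1, \dots, d_n;\, a_1, \dots, a_{n-1};\, b_1, \dots, b_{n-1})\) of non-negative integers such that
  \begin{equation}\label{eq:diagram}
    a_i + b_i \leq \min(d_i, d_{i+1}) \quad \text{for } 0 < i < n.
  \end{equation}
  It is \emph{pointed} if equality holds for all \(i\).
  It is \emph{admissible} if it is pointed and some \(a_i\) or \(b_i\) with \(0<i<n\) is zero.
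\end{definition}

In formulas, we set \(a_0 = b_0 = a_n = b_n = d_0 = d_{n+1} = 0\).
To draw \(D\), place \(d_i\) \emph{nodes} on \(\ell_i\).
For each marked point \(i\), join the top \(a_i\) nodes of \(\ell_i\) to the top \(a_i\) nodes of \(\ell_{i+1}\) by disjoint paths above \(i\).
Join the bottom \(b_i\) nodes of the two lines in the same way below \(i\), and join all their other nodes to the point \(i\) itself (see Figure~\ref{fig:diagram}).

The result is a family of strands, possibly with repetitions, that meet only at their ends.
Conversely, every such family is the drawing of a diagram, found by counting the strands that cross \(\ell_i\), pass above \(i\), and pass below \(i\).
Indeed, on either line next to \(i\), disjointness puts the strands passing above \(i\) at the top and those passing below \(i\) at the bottom.
A diagram is pointed exactly when no marked point has strands ending at it from both sides.

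\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \foreach \s in {0,7} {
      \begin{scope}[xshift=\s cm]
        \draw[gray,dashed] (1,1.1) -- (1,-0.7) node[below,black] {\(\ell_1\)};
        \draw[gray,dashed] (3,1.1) -- (3,-0.7) node[below,black] {\(\ell_2\)};
        \foreach \x in {0,2,4} \fill (\x,0) circle (0.06);
      \end{scope}
    }
    \draw[thick] (0,0) -- (1,0.7) -- (3,0.7) -- (4,0);
    \draw[thick] (0,0) -- (1,0.3) -- (2,0);
    \draw[thick] (0,0) -- (1,-0.3) -- (2,0);
    \begin{scope}[xshift=7cm]
      \draw[thick] (0,0) -- (1,0.3) -- (2,0.3) arc (90:-90:0.3) -- (0,-0.3) arc (270:90:0.5) -- (3,0.7) -- (4,0);
    \end{scope}
  \end{tikzpicture}
  \caption{The admissible diagram \((3,1;1;0)\) for \(n = 2\), and its closure.}\label{fig:diagram}
\end{figure}

Let \(\mu_s(D)\) be the number of copies of the strand \(s\) in \(D\), and let \(\mu(D)\) be the formal sum \(\sum_s \mu_s(D)\, s\).
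Counting strands recovers \(D\) from \(\mu(D)\).

\begin{lemma}\label{lem:multiplicity}
  For each strand \(s\), there are finitely many linear forms \(f_j, g_j\) with integer coefficients such that every diagram \(D\) satisfies
  \[ \mu_s(D) = \max\Bigl(0,\ \min_j g_j(D) - \max_j f_j(D)\Bigr). \]
\end{lemma}
\begin{proof}
  Number the nodes of each line from the top.
  Let \(p\) be the left end of \(s\).
  Node \(u\) of \(\ell_{p+1}\) is joined to \(p\) exactly when \(a_p < u \leq d_{p+1} - b_p\).
  Moving to the right, the strand through node \(v\) of \(\ell_i\)
  \begin{itemize}
  \item passes above \(i\) to node \(v\) of \(\ell_{i+1}\) if \(0 < v \leq a_i\);
  \item ends at \(i\) if \(a_i < v \leq d_i - b_i\);
  \item passes below \(i\) to node \(v + d_{i+1} - d_i\) of \(\ell_{i+1}\) if \(d_i - b_i < v \leq d_i\).
  \end{itemize}
  So the copies of \(s\) correspond to the integers \(u\) satisfying a list of inequalities \(f_j(D) < u \leq g_j(D)\), where the forms depend only on \(s\).
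\end{proof}

We use this formula to extend \(\mu_s\) to a PL function of real tuples.
Let \(\cD\) be the set of non-negative real tuples that satisfy the conditions defining an admissible diagram.
It is a finite union of rational polyhedral cones, and its integer points are the admissible diagrams.

\begin{lemma}\label{lem:coordinates}
  The map \(D \mapsto (d_i - d_{i+1},\ a_i - b_i)_{0 < i < n}\) is a PL bijection from \(\cD\) to \(\R^{2n-2}\).
\end{lemma}
\begin{proof}
  Prescribe the differences.
  A real value of \(d_n\) then determines all the \(d_i\), and the equations \(a_i + b_i = \min(d_i,d_{i+1})\) determine all the \(a_i\) and \(b_i\) with \(0<i<n\).
  Adding \(2\theta\) to \(d_n\) adds \(\theta\) to each of these \(a_i\) and \(b_i\).
  So exactly one value of \(d_n\) makes the smallest of them zero.
  For this value, the equations show that the \(d_i\) are non-negative as well.
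\end{proof}

\subsection{Arcs and their density}
An \emph{arc} is an embedded path in the interior of \(\Delta\) that joins two distinct marked points and avoids the others.
A \emph{curve} is a simple closed curve that avoids the marked points.
We consider both up to isotopy.

Let \(D\) be a pointed diagram.
The strands ending at a given marked point all come from one side.
Join them in nested pairs by U-turns around the point, leaving the middle strand attached if their number is odd.
This produces a disjoint union of arcs and curves, the \emph{closure} of \(D\).
We call \(D\) an \emph{arc diagram} if its closure is a single arc \(\gamma\).
In that case, the closure of \(2D\) is the curve \(\widehat\gamma\) that bounds a thin neighbourhood of \(\gamma\).

\begin{lemma}\label{lem:arcs}
  Every arc is the closure of an arc diagram, and every arc diagram is admissible.
\end{lemma}
\begin{proof}
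  Isotope the arc so that it crosses the lines \(\ell_i\) as few times as possible.
  The lines divide \(\Delta\) into strips, each containing one marked point.
  Each component of the arc in a strip either crosses the strip, makes a U-turn around the marked point, or ends at that point.
  Components of the last two kinds all come from the same side, because a U-turn shields the point from the other side, and the two ends of the arc are distinct.
  So the arc is the closure of a pointed diagram.

  If a pointed diagram is not admissible, then its top nodes form one strand from \(0\) to \(n\), and its bottom nodes form another.
  The closure joins these two strands into a curve.
\end{proof}

By a \emph{test arc} we mean one of the lines \(\ell_i\), or a vertical segment from a marked point to \(\partial\Delta\).
Let \(D\) be a pointed diagram in which all \(d_i\) are even, so that its closure consists of curves.
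The closure meets \(\ell_i\), the segment above \(i\), and the segment below \(i\) in
\begin{equation}\label{eq:intersections}
  d_i, \qquad a_i + \tfrac12 |d_i - d_{i+1}|, \qquad b_i + \tfrac12 |d_i - d_{i+1}|
\end{equation}
points, respectively.
The test arcs cut \(\Delta\) into disks, and the closure never leaves a disk through the test arc by which it entered.
Hence it forms no bigon with a test arc, and the numbers~\eqref{eq:intersections} are geometric intersection numbers.
Solving~\eqref{eq:intersections} expresses \(D\) as a continuous, positively homogeneous function of them.
In particular, the isotopy class of the closure determines \(D\).

Write \(\iota\) for geometric intersection number and \(T_c\) for the Dehn twist in a curve \(c\).
If \(c_1, \dots, c_r\) are disjoint curves and \(T = \prod_j T_{c_j}^{k_j}\) with all \(k_j > 0\), then any curves \(c\) and \(\delta\) satisfy
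\begin{equation}\label{eq:twist}
  \Bigl|\, \iota(Tc, \delta) - \sum_j k_j\, \iota(c_j, c)\, \iota(c_j, \delta) \Bigr| \leq \iota(c,\delta);
\end{equation}
see~\cite[Proposition~3.4]{FM}.
The inequality also holds for a test arc \(\delta\).
To see this, work in the plane punctured at the marked points and at the endpoints of \(\delta\), and replace \(\delta\) by the boundary of a thin neighbourhood.
This doubles each intersection number with \(\delta\).

\begin{proposition}\label{prop:dense}
  The positive multiples of arc diagrams are dense in \(\cD\).
\end{proposition}
\begin{proof}
  Rational points are dense in \(\cD\), so it is enough to approximate a non-zero admissible diagram \(D\) with even entries.
  Let \(c_1, \dots, c_r\) be the components of its closure.
  Each \(c_j\) is the closure of a non-zero subfamily of the strands of \(D\), which is again admissible.
  A curve around at most one marked point can be moved off the lines \(\ell_i\).
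  A curve around all of them is the closure of the inadmissible diagram with \(d_i = 2\) and \(a_i = b_i = 1\).
  So each \(c_j\) encloses at least two of the marked points, but not all of them.

  We first find an arc \(\gamma\) such that \(\widehat\gamma\) \emph{meets} every \(c_j\), meaning that \(\iota(\widehat\gamma,c_j)>0\).
  Let \(e_i\) be the curve around the straight arc from \(i-1\) to \(i\).
  A curve that encloses at least two marked points and separates \(i-1\) from \(i\) meets \(e_i\), since otherwise it would lie inside \(e_i\) and enclose only one point.
  Thus each \(c_j\) meets some \(e_i\), and \(e_{i+1}\) meets \(e_i\).
  So the family \(\{e_1, \dots, e_n, c_1, \dots, c_r\}\) is connected under the relation of meeting.
  Choose \(\gamma\) so that \(\widehat\gamma\) meets as many members of this family as possible; it meets at least one, because \(e_1\) meets \(e_2\).
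  If it misses some member, then there are members \(e\) and \(e'\) that meet each other, such that \(\widehat\gamma\) meets \(e\) but not \(e'\).
  For large \(k\), the curve \(T_e^k\widehat\gamma\) meets every member that \(e\) meets, by~\eqref{eq:twist}.
  The other members are fixed by \(T_e\), so it meets the same ones among them as \(\widehat\gamma\) does.
  The arc \(T_e^k\gamma\) then contradicts the choice of \(\gamma\).

  Now let \(m\) be a positive common multiple of the numbers \(m_j = \iota(c_j,\widehat\gamma)\), and set \(T = \prod_j T_{c_j}^{m/m_j}\).
  For every test arc \(\delta\), the inequality~\eqref{eq:twist} gives
  \[ \frac{\iota(T^k\widehat\gamma, \delta)}{km} \longrightarrow \sum_j \iota(c_j,\delta) \quad \text{as } k \to \infty. \]
  Let \(D_k\) be an arc diagram of \(T^k\gamma\), so that \(T^k\widehat\gamma\) is the closure of \(2D_k\).
  By~\eqref{eq:intersections}, we have \(2D_k/(km) \to D\).
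\end{proof}

\section{Categorical background}\label{sec:category}
This section states the two theorems about \(\cC_n\) that we quote, and reduces the study of HN filtrations to the case of a single strand.

\subsection{The category and its standard stability conditions}
Over a field of characteristic zero, \(\cC_n\) is the homotopy category of twisted complexes on the indecomposable projective modules \(P_1, \dots, P_n\) of the zig-zag algebra of type \(A_n\).
The morphisms between these modules have a basis consisting of the identities, the \emph{arrows} \(P_i \to P_{i \pm 1}\) of degree one, and the \emph{loops} \(P_i \to P_i\) of degree two.
The extension closure \(\heart\) of the \(P_i\) is the heart of a bounded \(t\)-structure.
An object of \(\heart\) is a twisted complex \(\bigoplus V_i \otimes P_i\) whose differential is given by linear maps \(V_i \to V_{i\pm1}\).
This is the usual identification of \(\heart\) with modules over the preprojective algebra.
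In particular, subobjects are the families of subspaces preserved by these maps.

We refer to~\cite{Bri} for stability conditions.
Call \(\tau = (Z,\mathcal{P})\) \emph{standard} if all the \(P_i\) lie in \(\mathcal{P}((\theta,\theta+1))\) for a single real number \(\theta\).
This includes every \(\tau\) whose heart is \(\heart\), and differs from the usage of~\cite{BDL25} only by allowing rotations.
The largest and smallest HN phases of an object vary continuously with \(\tau\), so the standard stability conditions form an open set.

\begin{theorem}[\cite{IU,IUU}; see {\cite[Theorems~1.1 and~1.2]{BDL23}}]\label{thm:orbits}
  Every spherical object of \(\cC_n\) is a shift of \(\beta P_i\) for some \(i\) and some \(\beta \in B_{n+1}\).
  The space \(\Stab(\cC_n)\) is connected, and each of its \(B_{n+1}\)-orbits contains a standard stability condition.
\end{theorem}

If \(\tau\) is standard, then \(\heart = \mathcal{P}((\theta,\theta+1])\), because nested hearts of bounded \(t\)-structures are equal.
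So the HN filtration of an object of \(\heart\) is a filtration by subobjects in \(\heart\).

\subsection{The complex of an arc}
An arc diagram \(D\) gives a twisted complex \(X_D\), with one summand of the form \(P_i[m]\) for each node on \(\ell_i\).
The differential has one component for each pair of nodes that are consecutive along the closure of \(D\).
This component is directed anticlockwise around the marked point that the arc passes between the two nodes.
It is an arrow if the nodes lie on different lines, and a loop if they are joined by a U-turn.
The differential has degree one, so \(m\) is constant along arrows and increases by one along loops.
These rules determine \(X_D\) up to shift.

\begin{theorem}[{\cite[\S4, Theorem~4.3]{KS}}]\label{thm:ks}
  Up to shift, the objects \(\beta P_i\) with \(\beta \in B_{n+1}\) are exactly the objects \(X_D\) with \(D\) an arc diagram.
\end{theorem}

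Here we have passed from the bigraded complexes of~\cite{KS} to their total complexes, graded by path length.
The choice of ``anticlockwise'' does not affect the statement, since reflection in the horizontal axis permutes the arcs.
By Theorems~\ref{thm:orbits} and~\ref{thm:ks}, the elements of \(S\) are exactly the \(X_D\).

A single strand \(s\) is an arc diagram.
Let \(M_s\) be the corresponding spherical object, shifted to lie in \(\heart\).
As a module, it has one basis vector for each node of \(s\).
Its map between \(V_i\) and \(V_{i+1}\) points to the left if \(s\) passes above \(i\), and to the right if \(s\) passes below \(i\).
Different strands therefore give different elements of \(S\), and we identify \(s\) with \(M_s\) in formal sums.

\begin{lemma}\label{lem:cohomology}
  Let \(\tau\) be standard and let \(D\) be an arc diagram.
  Up to shift, and counted with multiplicity, the HN factors of \(X_D\) have the same indecomposable summands as the HN factors of \(\bigoplus_s M_s^{\oplus \mu_s(D)}\).
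\end{lemma}
\begin{proof}
  The summands of \(X_D\) with shift at least \(m\) form a subcomplex.
  These subcomplexes filter \(X_D\), and passing to the factors deletes precisely the loops from the differential.
  So the \(m\)th factor is the direct sum of the objects \(M_s[m]\), taken over the strands whose nodes have shift \(m\).
  It lies in \(\heart[m] = \mathcal{P}((\theta+m,\theta+m+1])\), and the factors occur in order of decreasing \(m\).
  Refining by their HN filtrations thus gives the HN filtration of \(X_D\).
\end{proof}

\section{Harder--Narasimhan filtrations via diagrams}\label{sec:hn}
We now construct \(F_\tau\) and prove that it is bijective.
Until Section~\ref{sec:proof}, fix a standard stability condition \(\tau\).
Rotating \(\tau\) changes no HN filtration, so we may assume that \(\theta = -1/2\).
Then \(Z\) sends the non-zero objects of \(\heart\) to the open right half-plane, and comparing phases amounts to comparing \emph{slopes} \(\operatorname{Im} Z/\operatorname{Re} Z\).
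For \(0 \leq i \leq n\), set
\[ z_i = (x_i,y_i) = Z(P_1) + \dots + Z(P_i), \]
so that \(x_0 < \dots < x_n\).
A strand \(s\) from \(p\) to \(q\) has \(Z(M_s) = z_q - z_p\).
The slope and the semistability of \(s\) mean those of \(M_s\).

\subsection{Cutting strands}
\begin{lemma}\label{lem:cut}
  There is exactly one way to cut a strand \(s\) at marked points into semistable strands so that, from left to right, the slope strictly decreases at each cut that \(s\) passes above, and strictly increases at each cut that \(s\) passes below.
  The resulting \emph{pieces} are the indecomposable summands of the HN factors of \(M_s\).
\end{lemma}
\begin{proof}
  Every subobject of \(M_s\) is spanned by nodes.
  So a filtration of \(M_s\), with its factors indexed by decreasing real numbers, is the same as a real labelling of the nodes that weakly increases along the differential.
  Given such a labelling, cut \(s\) wherever the label changes.
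  The factor with index \(\lambda\) is the direct sum of the objects \(M_t\), where \(t\) runs over the pieces labelled \(\lambda\).
  Hence we have the HN filtration, indexed by slope, if and only if every piece is semistable and is labelled by its slope.
  Labellings of this kind correspond exactly to the ways of cutting in the statement.
\end{proof}

For a strand \(s\) from \(p\) to \(q\), let \(h_s \colon [x_p,x_q] \to \R\) be the function whose graph is the polygonal path from \(z_p\) to \(z_q\) through the points \(z_i\) at which \(s\) is cut.
By Lemma~\ref{lem:cut}, it has a concave corner at each cut that \(s\) passes above, a convex corner at each cut that \(s\) passes below, and no other corners.
Moreover,
\begin{equation}\label{eq:height}
  \begin{aligned}
    h_s(x_i) &\geq y_i && \text{if \(s\) passes above \(i\) or ends at \(i\)},\\
    h_s(x_i) &\leq y_i && \text{if \(s\) passes below \(i\) or ends at \(i\)}.
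  \end{aligned}
\end{equation}
Indeed, equality holds at ends and at cuts.
If instead a piece \(t\) passes above \(i\), then the part of \(t\) to the left of \(i\) is a subobject of the semistable object \(M_t\).
Its slope is at most that of \(t\), so \(z_i\) lies on or under the graph.
If \(t\) passes below \(i\), then the same part is a quotient, and the inequality is reversed.

Two strands of a diagram have the same vertical order on all the lines \(\ell_i\) that both of them cross.
The functions \(h_s\) respect this order.

\begin{lemma}\label{lem:order}
  Let \(s\) and \(t\) be strands of a diagram that cross a common line, with \(s\) above \(t\).
  Then \(h_s \geq h_t\) wherever both are defined.
\end{lemma}
\begin{proof}
  Suppose that \(h_t - h_s\) has a positive maximum.
  The leftmost point where it is attained is an endpoint of the common domain or a concave corner of \(h_t - h_s\).
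  So this point is some \(x_i\), and one of the following holds.
  \begin{enumerate}
  \item The strand \(t\) ends at \(i\), or \(h_t\) has a concave corner at \(x_i\).
    Then \(h_t(x_i) = y_i\), and \(t\) does not pass below \(i\).
    Neither does the higher strand \(s\), so \(h_s(x_i) \geq y_i\) by~\eqref{eq:height}.
  \item The strand \(s\) ends at \(i\), or \(h_s\) has a convex corner at \(x_i\).
    Then \(h_s(x_i) = y_i\), and \(s\) does not pass above \(i\).
    Neither does the lower strand \(t\), so \(h_t(x_i) \leq y_i\) by~\eqref{eq:height}.
  \end{enumerate}
  In both cases \(h_t(x_i) \leq h_s(x_i)\), which is a contradiction.
\end{proof}

\subsection{Gluing diagrams}
By Lemma~\ref{lem:cut}, the support \(\supp_\tau(M_s)\) is the sum of the pieces of \(s\).
For a diagram \(D\), or a point \(D\) of \(\cD\), set
\[ F_\tau(D) = \sum_s \mu_s(D) \supp_\tau(M_s). \]
Lemmas~\ref{lem:cohomology} and~\ref{lem:cut} show that the HN factors of any spherical object are direct sums of shifts of objects \(M_t\).
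So \(\supp_\tau\) is defined on \(S\), the vertices of \(\Sigma_\tau\) lie in the finite set of strands, and
\begin{equation}\label{eq:support}
  \supp_\tau(X_D) = F_\tau(D) \quad \text{for every arc diagram } D.
\end{equation}

\begin{definition}[Taut diagrams]
  Suppose that strands of a diagram \(E\) end at \(i\) from both sides.
  We call \(i\) a \emph{peak} if each of those on the left has greater slope than each of those on the right, and a \emph{valley} if each has smaller slope.
  The diagram \(E\) is \emph{taut} if its strands are semistable, and every point at which strands end from both sides is a peak or a valley.
\end{definition}

Given a taut diagram \(E\), increase \(a_i\) at each peak and \(b_i\) at each valley until equality holds in~\eqref{eq:diagram}.
The result is a pointed diagram, which we denote by \(\glue(E)\).
In the drawing, this operation joins strands on the left of \(i\) to strands on the right, above a peak or below a valley, until one side runs out.

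\begin{proposition}\label{prop:glue}
  For every taut diagram \(E\), we have \(F_\tau(\glue(E)) = \mu(E)\).
  Every pointed diagram is \(\glue(E)\) for some taut diagram \(E\).
\end{proposition}
\begin{proof}
  Each strand of \(\glue(E)\) is a concatenation of strands of \(E\), and this concatenation satisfies the conditions of Lemma~\ref{lem:cut}.
  This proves the first assertion.

  For the second, let \(D\) be pointed, and suppose that \(k > 0\) of its strands are cut at \(i\).
  Assume that one of them passes above \(i\); the other case is symmetric.
  Let \(s\) be the highest of them, and let \(\lambda > \rho\) be the slopes of \(h_s\) just to the left and just to the right of \(x_i\).
  Let \(t\) be any other strand that ends at \(i\), is cut at \(i\), or passes between \(s\) and \(i\).
  Then \(t\) lies below \(s\), so \(h_t \leq h_s\) by Lemma~\ref{lem:order}.
  Also \(h_t(x_i) = y_i\); in the third case, this is because \(y_i \leq h_t(x_i) \leq h_s(x_i) = y_i\).
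  Thus \(h_t\) touches \(h_s\) from below at \(x_i\).
  On whichever sides of \(x_i\) it is defined, it follows that
  \begin{equation}\label{eq:slopes}
    \text{\(h_t\) has slope at least \(\lambda\) just to the left of \(x_i\), and at most \(\rho\) just to the right.}
  \end{equation}
  If \(t\) does not end at \(i\), then \(h_t\) has a concave corner at \(x_i\), so \(t\) is cut at \(i\) and passes above it.
  Therefore the strands cut at \(i\) are precisely the lowest \(k\) of those that pass above \(i\).
  Cutting them amounts to decreasing \(a_i\) by \(k\).

  Doing this at every marked point gives a diagram \(E\) whose strands are the pieces of the strands of \(D\).
  By~\eqref{eq:slopes}, each point where \(a_i\) was decreased is a peak of \(E\).
  Likewise, each point where \(b_i\) was decreased is a valley.
  At the remaining points, equality still holds in~\eqref{eq:diagram}.
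  So \(E\) is taut and \(\glue(E) = D\).
\end{proof}

\begin{proposition}\label{prop:chart}
  The map \(F_\tau\) is a PL bijection from \(\cD\) to \(\widetilde\Sigma_\tau\).
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:multiplicity}, we can cover \(\cD\) by finitely many rational polyhedral cones on each of which \(F_\tau\) is linear with integer coefficients.
  By~\eqref{eq:support}, it sends multiples of arc diagrams into the closed cone \(\widetilde\Sigma_\tau\).
  So it sends all of \(\cD\) into \(\widetilde\Sigma_\tau\), by Proposition~\ref{prop:dense}.

  We next prove injectivity.
  By Proposition~\ref{prop:glue}, an integer point of \(\cD\) has the form \(D = \glue(E)\), and \(F_\tau(D) = \mu(E)\) determines \(E\), and hence \(D\).
  By scaling, \(F_\tau\) is injective on rational points.
  The set of pairs \((D,D') \in \cD \times \cD\) with \(F_\tau(D) = F_\tau(D')\) is a finite union of rational polyhedral cones.
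  Its rational points are dense in it, so it is the diagonal.

  It remains to prove surjectivity.
  Every simplex of \(\Sigma_\tau\) consists of vertices occurring in \(\supp_\tau(X_D)\) for some arc diagram \(D\).
  Write \(D = \glue(E)\), so that \(\supp_\tau(X_D) = \mu(E)\).
  The image of \(F_\tau\) is a closed cone, so it suffices to show that it contains each non-negative integer combination \(v\) of the strands of \(E\).
  By deleting strands of \(E\) and adding parallel copies of others, we obtain a diagram \(E'\) with \(\mu(E') = v\).
  This diagram is taut, and each of its peaks or valleys is a peak or valley of \(E\), respectively.
  We have \(F_\tau(\glue(E')) = v\), so we only have to check that \(\glue(E')\) is admissible.
  If the entry \(a_i\) of \(D\) is zero, then \(E\) has no peak at \(i\) and no strand passing above \(i\).
  The same is then true of \(E'\), so the entry \(a_i\) of \(\glue(E')\) is zero.
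  The same argument applies to \(b_i\).
  Since \(D\) is admissible by Lemma~\ref{lem:arcs}, so is \(\glue(E')\).
\end{proof}

\subsection{Arbitrary stability conditions and the braid group action}\label{sec:proof}
We can now prove the statements in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:support} and Theorem~\ref{thm:main}]
  First let \(\tau\) be standard.
  We have seen that the HN factors of spherical objects are sums of spherical objects.
  Their supports are dense by~\eqref{eq:support} and Propositions~\ref{prop:dense} and~\ref{prop:chart}.
  Part (1) of the theorem follows from Proposition~\ref{prop:chart} and Lemma~\ref{lem:coordinates}.

  A braid \(\beta\) carries \(\tau\)-HN filtrations to \(\beta\tau\)-HN filtrations.
  It therefore induces a simplicial isomorphism \(\beta_* \colon \Sigma_\tau \to \Sigma_{\beta\tau}\) with
  \[ \beta_* \supp_\tau(X) = \supp_{\beta\tau}(\beta X). \]
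  By Theorem~\ref{thm:orbits}, this extends Proposition~\ref{prop:support} and part (1) to all stability conditions.

  For (2), call \(\tau\) and \(\tau'\) \emph{equivalent} if some PL bijection \(\widetilde\Sigma_\tau \to \widetilde\Sigma_{\tau'}\) sends \(\supp_\tau(X)\) to \(\supp_{\tau'}(X)\) for every \(X \in S\).
  This is an equivalence relation, and conjugating by \(\beta_*\) shows that the braid group preserves it.
  Any two standard stability conditions are equivalent, by means of \(F_{\tau'} \circ F_\tau^{-1}\).
  The standard stability conditions form an open set whose translates cover \(\Stab(\cC_n)\), so every equivalence class is open.
  As \(\Stab(\cC_n)\) is connected, there is only one class.
  This gives the PL homeomorphisms \(\kappa_{\tau',\tau}\).
  They are unique because supports are dense, and uniqueness gives \(\kappa_{\tau'',\tau'} \circ \kappa_{\tau',\tau} = \kappa_{\tau'',\tau}\).

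  For (3), let \(\beta\) act on \(\Sigma_\tau\) by the PL homeomorphism \(\kappa_{\tau,\beta\tau} \circ \beta_*\).
  This map sends \(\supp_\tau(X)\) to \(\supp_\tau(\beta X)\) for every \(X \in S\).
  The axioms of a group action therefore hold on a dense subset of \(\Sigma_\tau\), and hence everywhere.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AI} P.~J. Apruzzese and K.~Igusa, \emph{Stability conditions for affine type A}, arXiv:1804.09100.

\bibitem{BDL23} A.~Bapat, A.~Deopurkar, and A.~M. Licata, \emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories}, Math. Z. 303 (2023); arXiv:2108.09155.

\bibitem{BDL25} A.~Bapat, A.~Deopurkar, and A.~M. Licata, \emph{A sphere of spherical objects}, arXiv:2509.13912.

\bibitem{BP} A.~Bapat and V.~Pilaud, \emph{Wigglyhedra}, arXiv:2407.11632.

\bibitem{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) 166 (2007), 317--345.

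\bibitem{Dyn} I.~A. Dynnikov, \emph{On a Yang--Baxter map and the Dehornoy ordering}, Russian Math. Surveys 57 (2002), 592--594.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Thurston's work on surfaces}, Princeton University Press, 2012.

\bibitem{HKK} F.~Haiden, L.~Katzarkov, and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 247--318.

\bibitem{IUU} A.~Ishii, K.~Ueda, and H.~Uehara, \emph{Stability conditions on \(A_n\)-singularities}, J. Differential Geom. 84 (2010), 87--126.

\bibitem{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of \(A_n\)-singularities on surfaces}, J. Differential Geom. 71 (2005), 385--435.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

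\bibitem{Tho} R.~P. Thomas, \emph{Stability conditions and the braid group}, Comm. Anal. Geom. 14 (2006), 135--161.
\end{thebibliography}

\end{document}
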